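\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\I}{{\rm i}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\FID}{{\rm FID}}
\newcommand{\FR}{{\rm FR}}
\newcommand{\UI}{{\rm UI}}
\newcommand{\fp}{\mathbf{fp}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Free infinite divisibility of powers via the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hasebe's theorems on the free infinite divisibility of: (1) scale mixtures of powers of some HCM random variables; (2) powers of beta random variables; (3) powers of free Poisson random variables; (4) the symmetrizations of (1) and (2). The proof rests on a criterion that involves only the density. A bounded density is freely infinitely divisible if it continues to a proper map onto the right half-plane which is injective below the real axis. The criterion follows from the Schwarz lemma, and it replaces the contours and the endpoint expansions of the earlier proofs. We also obtain a larger range of beta parameters, and the free regularity of the free Poisson powers.
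\end{abstract}

\section{Introduction}
Some classes of infinitely divisible laws are stable under powers of the random variable (rv). The best known is the class of hyperbolically completely monotone (HCM) laws, which is stable under $X\mapsto X^r$ for $|r|\geq1$ \cite{Bon92}. Its advantage is that membership is read from the probability density function (pdf), which remains explicit when a power is taken.

In free probability, Hasebe \cite{Has16} proved that many powers of HCM, beta and free Poisson rvs are freely infinitely divisible (FID). In particular, so is every positive integer power of a standard semicircular element. The purpose of this paper is to prove all the main theorems of \cite{Has16} more simply, from a condition on the pdf.

Since the work of Belinschi, Bo\.zejko, Lehner and Speicher on the normal law \cite{BBLS11}, such results have been obtained by continuing the Cauchy transform $G$ through the support and inverting it on the lower half-plane. In \cite{BBLS11,Has14}, critical points of $G$ are excluded by a differential equation. In \cite{Has16}, the image under $G$ of a closed contour is followed arc by arc. The contour depends on the family and, for free Poisson laws, on the range of the parameters. The argument also needs the expansions of $G$ at the endpoints of the support from \cite{Has14}. Morishita and Ueda \cite{MU} turned the free Poisson contour, which has eight arcs, into a general theorem with six hypotheses. We know of no other proof for powers.

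We keep two ideas from these papers. One is that the formula $G=\tG-2\pi\I f$ lets the sign of $\re f$ control that of $\im G$ \cite{Has16}. The other is the barrier condition (A3) of \cite{Has14}, which we use in the form of properness. The new step is the count. A proper map takes all its values equally often, so we need only solve $G(z)=w$ when $\im w$ is very negative. The equation then reads
\[
z=f^{-1}\Big(\frac{\I}{2\pi}\big(w-\tG(z)\big)\Big).
\]
The right side is a self-map of the lower half-plane, so it has at most one fixed point. Belinschi and Bercovici \cite{BB07} used fixed points of self-maps in a similar way to construct subordination functions. Unbounded densities are reduced to bounded ones by passing to $f/(1+\epsilon f^2)$. For the free Poisson law with an atom and for the symmetrizations, we count the preimages of imaginary values directly.

Section \ref{sec2} collects definitions and general facts. Section \ref{sec3} states and proves the main theorems. Section \ref{sec4} gives two complements which those proofs do not need.

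\section{Preliminaries}\label{sec2}
We use the following notation.
\begin{enumerate}[\rm(1)]
\item $\C^+$, $\C^-$ and $\HH$ are the open upper, lower and right half-planes. We put $Q=\C^+\cap\HH$ and $T=\{v\in\C\mid|\im v|<\pi/2\}$.
\item Powers, logarithms and arguments take their principal values. When $\im z\leq0$ and $z\notin(-\infty,0]$, we write $\theta=-\arg z\in[0,\pi)$.
\item $X\sim\mu$ means that $X$ has the law $\mu$, and likewise for a class of laws. Independence is classical independence.
\end{enumerate}

\subsection{FID distributions and subclasses}
For a probability measure $\mu$ on $\R$, let
\[
\tG(z)=\int_\R\frac{\mu(dx)}{z-x},\qquad z\notin{\rm supp}(\mu),
\]
and let $G_\mu$ be its restriction to $\C^+$. By \cite{BV93}, $G_\mu$ has a right inverse $G_\mu^{-1}$ in a triangle in $\C^-$ with vertex $0$, and $\varphi_\mu(z)=G_\mu^{-1}(1/z)-z$ satisfies $\varphi_\mu(\I t)=o(t)$ as $t\to\infty$. Moreover $\mu$ is FID if and only if $\varphi_\mu$ continues to an analytic map $\C^+\to\C^-\cup\R$.

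An FID law is \emph{free regular} (FR) if all its free convolution powers are carried by $[0,\infty)$. A law is in the class $\UI$ if $G_\mu^{-1}$ continues to a univalent function on $\C^-$. Apart from \cite{BV93}, Section \ref{sec3} uses only two facts from free probability.

\begin{lem}\label{known}
\begin{enumerate}[\rm(1)]
\item $\UI$ is weakly closed and contained in $\FID$ \cite[Proposition 5.2 and p.\ 2763]{AH13}.
\item If $Y\geq0$, $Y\sim\FID$ and $E[1/Y]=\infty$, where $1/0=\infty$, then $Y\sim\FR$ \cite[Theorem 13]{AHS13}.
\end{enumerate}
\end{lem}

A symmetric law is in the class $\UI_s$ if $G_\mu^{-1}$ continues univalently to a neighborhood of $\I(-\infty,0)$, and also univalently to $\C^-\cap\HH$ with values in $\C^-\cup\HH$. Every symmetric law in $\UI$ is in $\UI_s$. Indeed, $G_\mu^{-1}$ is then injective and commutes with $w\mapsto-\bar w$, so it takes no imaginary value on $\C^-\cap\HH$. Since it is asymptotic to $1/w$ in the triangle, it maps this quadrant into $\HH$.

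\subsection{Three families of probability measures}
(1) We consider the HCM pdfs
\begin{equation}\label{hcm}
Cx^{p-1}\exp\Big(-\int_{(0,\infty)}\log(t+x)\,\Gamma(dt)\Big),\qquad x>0,
\end{equation}
where $\Gamma$ is a measure of finite mass $\gamma>p>0$ with $\int|\log t|\,\Gamma(dt)<\infty$.

(2) For $p,q>0$, the beta law $\beta(p,q)$ has the pdf $Cx^{p-1}(1-x)^{q-1}$ on $(0,1)$.

(3) For $p>0$, put $a=(\sqrt p-1)^2$ and $b=(\sqrt p+1)^2$. The free Poisson law is
\[
\fp(p)=\max\{1-p,0\}\,\delta_0+\frac{\sqrt{(b-x)(x-a)}}{2\pi x}\,1_{(a,b)}(x)\,dx.
\]

\subsection{Tools from complex analysis}
Let $V\subset\C$ be open, and put $I=V\cap\R$ and $D=V\cap\C^-$. Suppose that $f$ is analytic on $V$ and that $\mu(dx)=f(x)\,dx$ on $I$. Near a point of $I$, push the path of integration into $D$ and apply Cauchy's formula. This shows that $G_\mu$ continues to an analytic function $G$ on $\Sigma=\C^+\cup V$, with
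\begin{equation}\label{cont}
G=\tG-2\pi\I f\quad\text{on }D.
\end{equation}
Let $P$ be the Poisson integral of $\mu$, extended by $f$ on $I$. Since $\im\tG>0$ on $\C^-$, we have
\begin{equation}\label{sign}
-\im G=\pi P\quad\text{on }\C^+\cup I,\qquad -\im G<2\pi\re f\quad\text{on }D.
\end{equation}
Recall that if $\mu$ has a density near $x_0\in\R\cup\{\infty\}$ which tends to $c\in[0,\infty]$ at $x_0$, then $P(z)\to c$ as $z\to x_0$.

An analytic function $\Phi$ on an open set $\Omega$ is \emph{proper over} a domain $U$ if the preimage of every compact subset of $U$ is compact. Equivalently, $(z_n)$ has a limit point in $\Omega$ whenever $\Phi(z_n)$ converges in $U$. In this case every $w\in U$ has the same finite number of preimages, counted with multiplicity, which is called the \emph{degree}. Indeed, the fiber over $w$ is compact, hence finite by the identity theorem. Nearby fibers lie in small discs around its points, so Rouch\'e's theorem shows that the number is locally constant.

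\begin{lem}\label{degree}
Let $G$ be an analytic extension of $G_\mu$ to an open set $\Sigma\supset\C^+$. If $G$ is proper over $\C^-$ and uncountably many $w\in\C^-$ have at most one preimage, then $\mu\in\UI$.
\end{lem}
\begin{proof}
One of these $w$ is not a critical value, so the degree is at most one. It is not zero, because $G(\C^+)\subset\C^-$. Thus $G$ maps $G^{-1}(\C^-)$ bijectively onto $\C^-$, and its inverse is the required continuation.
\end{proof}

We also use the standard estimate
\begin{equation}\label{grad}
|\Phi'(z)|\leq 2c/\rho,
\end{equation}
valid when $\Phi$ is analytic and $|\im\Phi|\leq c$ in the disc of radius $\rho$ around $z$.

\section{Main results}\label{sec3}
\subsection{Statements}
\begin{thm}\label{thmH}
Let $X$ have the pdf \eqref{hcm}, with $0<p\leq\frac12$ and $0<\gamma-p\leq\frac12$. Then $X^{-1}$ has a pdf of the same form satisfying the same conditions. If $W\geq0$ is independent of $X$ and $|r|\geq1$, then $WX^r\sim\FR\cap\UI$.
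\end{thm}

\begin{thm}\label{thmB}
If $X\sim\beta(p,q)$, $q\geq\frac32$ and $r\geq\max\{1,2p\}$, then $X^r\sim\FR\cap\UI$.
\end{thm}

\begin{thm}\label{thmP}
Let $X\sim\fp(p)$. Then $X^r\sim\UI$ in each of the following cases:
\begin{enumerate}[\rm(1)]
\item $p\geq1$ and $r\in(-\infty,0]\cup[1,\infty)$;
\item $0<p<1$ and $r\geq1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thmS}
Let $B\sim\frac12(\delta_{-1}+\delta_1)$ be independent of $X$.
\begin{enumerate}[\rm(1)]
\item If $X,r$ are as in Theorem \ref{thmH}, and $W$ is symmetric and independent of $X$, then $WX^r\sim\UI\cap\UI_s$.
\item If $X,r$ are as in Theorem \ref{thmB}, then $BX^r\sim\UI\cap\UI_s$.
\item If $X\sim\beta(p,q)$ and either $p>r>0$ or $r\leq0$, then $BX^r\not\sim\FID$.
\end{enumerate}
\end{thm}

A standard semicircular element $S$ satisfies $S^2\sim\fp(1)$ and $S^2/4\sim\beta(\frac12,\frac32)$. This gives the following corollary.

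\begin{cor}
$|S|^r$ is FID for $r\leq0$ and for $r\geq2$. The rv $|S|^r\sign(S)$ is FID for $r\geq2$ and is not FID for $r<1$. In particular, $S^n$ is FID for every integer $n\geq2$, as is $S$ itself.
\end{cor}

\noindent\textbf{Comparison with the original statements.}
Theorems \ref{thmH} and \ref{thmP} are those of the corrected version of \cite{Has16}. For Theorems \ref{thmB} and \ref{thmS}(2), that paper also assumes $q\leq\frac52$ and $(q-\frac32)r\leq p+q-1\leq r$. In Theorem \ref{thmS}(1),(2) it proves membership in $\UI_s$, and it gives numerical evidence for $\UI$ in case (2).

\subsection{Proofs}
\begin{defi}
A positive integrable function $f$ on an open set $I\subset\R$ is \emph{admissible} if it extends to an analytic map $f\colon V\to\HH$ that is proper over $\HH$, where $V\subset\C$ is open and $V\cap\R=I$. It is \emph{conformal} if moreover $I=(0,\ell)$ with $\ell\leq\infty$, $f$ decreases on $I$, and $f\colon V\to\HH$ is bijective.
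\end{defi}

The next lemma is the heart of the paper.

\begin{lem}\label{key}
Let $\mu$ have an admissible pdf $f$ which is bounded on $I$ and injective on $D=V\cap\C^-$. Then $\mu\in\UI$.
\end{lem}
\begin{proof}
For small $\epsilon>0$, the function $f-\epsilon$ on $\{z\in V\mid\re f(z)>\epsilon\}$ satisfies the same hypotheses after normalization. The set $\{x\in I\mid f(x)\geq\epsilon\}$ is compact, by properness and boundedness. Since $\UI$ is weakly closed, we may therefore assume that $f1_I$ is Lipschitz on $\R$ with compact support. Then
\begin{equation}\label{parts}
\tG(z)=\int_I f'(x)\log(z-x)\,dx
\end{equation}
is bounded on bounded subsets of $\C^-$. It tends to $0$ at infinity, so it is bounded on $\C^-$.

\smallskip\noindent\textbf{Step 1: $G$ is proper over $\C^-$.}
Let $z_n\in\Sigma$ and $G(z_n)\to w\in\C^-$. We may assume that all $z_n$ lie in $\C^+\cup I$, or that all lie in $D$. In the first case, $P(z_n)$ has a positive limit by \eqref{sign}. But $P$ tends to $0$ at infinity and at each point of $\R\setminus I$, so $(z_n)$ has a limit point in $\C^+\cup I$. In the second case, $f(z_n)$ is bounded by \eqref{cont}, and $\liminf\re f(z_n)>0$ by \eqref{sign}. Since $f$ is proper, $(z_n)$ has a limit point in $V$.

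\smallskip\noindent\textbf{Step 2: Counting.}
Put $M=\sup_If$ and $U=\{v\mid\re v>M\}$. Let $w$ be a value of $G$ with $\im w<-2\pi M$. By \eqref{sign}, all solutions of $G(z)=w$ lie in $D$. By \eqref{cont} they satisfy
\[
f(z)=\psi(z),\qquad\text{where }\psi(z)=\frac{\I}{2\pi}\big(w-\tG(z)\big).
\]
Since $\im\tG>0$ on $\C^-$, the function $\psi$ maps $\C^-$ into $U$.

The restriction $f|_D$ is proper over $U$, because $f(I)$ does not meet $U$. It is injective and takes some value in $U$, so it has degree one. Let $k\colon U\to D$ be its inverse. Every solution is a fixed point of $k\circ\psi\colon\C^-\to\C^-$. This map has a finite limit at infinity, so it is not the identity. By the Schwarz lemma it has at most one fixed point, and Lemma \ref{degree} applies.
\end{proof}

Now let $f$ be conformal, with inverse $K\colon\HH\to V$. By properness, $f$ decreases from $\infty$ to $0$ on $I$. Hence $K(\bar v)=\overline{K(v)}$, and $K$ is real exactly on $(0,\infty)$, where $K'<0$. It follows that $f(D)=Q$.

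\begin{lem}\label{mono}
A law with a conformal pdf belongs to $\FR\cap\UI$.
\end{lem}
\begin{proof}
For $\epsilon>0$, the map $v\mapsto(v^{-1}+\epsilon v)^{-1}$ sends $\HH$ properly onto $\HH$ and is bounded on $(0,\infty)$. It is injective on $Q$, since it identifies distinct points $v,v'$ only when $\epsilon vv'=1$. So Lemma \ref{key} applies to $f/(1+\epsilon f^2)$ after normalization. Letting $\epsilon\downarrow0$ gives the $\UI$ property. Since $f$ decreases, $\int_Ix^{-1}f(x)\,dx=\infty$, and Lemma \ref{known}(2) gives free regularity.
\end{proof}

In the examples it is easiest to work with the logarithm of the pdf.

\begin{lem}\label{log}
Suppose that $\log f$ extends to an analytic function $L$ on an open set $\Omega$ with $\Omega\cap\R=I$. If $L$ is proper over $T$, then $f$ is admissible, with $V=L^{-1}(T)$. If moreover $I=(0,\ell)$, $f'<0$ on $I$, and $L$ is real only on $I$, then $f$ is conformal.
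\end{lem}
\begin{proof}
The exponential maps $T$ conformally onto $\HH$. Under the additional assumptions, each value in $L(I)$ is taken once and simply, so the degree is one.
\end{proof}

Below we always have $L(\bar z)=\overline{L(z)}$. So it suffices to test properness on sequences with $\im z_n\leq0$.

\begin{proof}[Proof of Theorem \ref{thmH}]
The pdf of $X^{-1}$ is $C'x^{\gamma-p-1}\exp(-\int\log(t^{-1}+x)\,\Gamma(dt))$. Thus inversion exchanges $p$ and $\gamma-p$, and we may assume that $s=1/r\in(0,1]$. The pdf of $X^r$ is $x^{-1/2}h_0(x)$, where
\[
h_0(z)=sCz^{ps-1/2}\exp\Big(-\int\log(t+z^s)\,\Gamma(dt)\Big),\qquad z\in\Omega=\C\setminus(-\infty,0].
\]
For $\im z\leq0$ we have $-s\theta\leq\arg(t+z^s)\leq0$. So $h_0(z)$ has an argument between $(\frac12-ps)\theta\geq0$ and $(\frac12+(\gamma-p)s)\theta\leq\theta$.

Suppose first that $W$ takes finitely many values, all positive. The pdf of $WX^r$ is then $f(x)=x^{-1/2}h(x)$, where $h$ is a positive combination of dilations of $h_0$. A sector of opening $\theta<\pi$ is closed under addition, so $h(z)\neq0$ and $0\leq\arg h(z)\leq\theta$. Therefore $L=\log h-\frac12\log z$ is analytic on $\Omega$, and
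\[
\theta/2\leq\im L(z)\leq3\theta/2,\qquad\im z\leq0.
\]
In particular, $L$ is real only on $(0,\infty)$. There $h$ decreases, so $f'<0$ and $|L(x)|\to\infty$ as $x\to0$ or $x\to\infty$.

Suppose that $L(z_n)$ converges in $T$. Then $\limsup\theta_n<\pi$. Applying \eqref{grad} to $L(e^\lambda)$ on the strip $|\im\lambda|<\pi$, we see that $L(z_n)-L(|z_n|)$ is bounded. So $|z_n|$ stays away from $0$ and $\infty$, and $(z_n)$ has a limit point in $\Omega$. By Lemma \ref{log}, $f$ is conformal, and by Lemma \ref{mono}, $WX^r\sim\UI$.

Weak approximation extends this to every $W\geq0$. Finally $E[1/(WX^r)]=E[1/W]\,E[X^{-r}]=\infty$, so the law is free regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $s=1/r$. The pdf $f$ of $X^r$ satisfies $f'<0$ on $(0,1)$. Its logarithm extends to $\Omega=\C^+\cup(0,1)\cup\C^-$ as
\[
L(z)=c+(ps-1)\log z+(q-1)\log(1-z^s),\qquad c\in\R.
\]
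Since $1-ps\geq\frac12$ and $q-1\geq\frac12$, we have
\[
2\im L(z)\geq\theta+\arg(1-z^s),\qquad z\in\C^-.
\]
Both terms on the right are positive, so $L$ is real only on $(0,1)$.

Let $z$ tend to $\zeta\in\partial\Omega\cup\{\infty\}$ with $\im z\leq0$. If $\zeta$ is $0$ or $1$, then $|\re L|\to\infty$. If $\zeta<0$, then $\theta\to\pi$. If $\zeta>1$ or $\zeta=\infty$, then $\arg(1-z^s)=\pi-s\theta+o(1)$. In these last cases $\liminf\im L\geq\pi/2$. Hence $L$ is proper over $T$. So $f$ is conformal, and Lemma \ref{mono} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmP}]
By weak closedness, we may assume that $p\neq1$ and $r\notin\{0,1\}$. Put $s=1/r$, so that $s<1$. The absolutely continuous part of the law of $X^r$ has the density
\[
f(x)=\frac{|s|}{2\pi}\,\frac{\sqrt{(b-x^s)(x^s-a)}}{x}\quad\text{on }I=\{x>0\mid a<x^s<b\},
\]
which is bounded. Let $\phi=\pi\min\{1,|r|\}$ and $\Omega=I\cup\{z\mid0<|\arg z|<\phi\}$. For nonreal $z\in\Omega$, the number $y=z^s$ is nonreal. So $\log f$ extends to $\Omega$ as
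\[
L(z)=\log\frac{|s|}{2\pi}+\frac12\log(b-y)+\frac12\log(y-a)-\log z.
\]
For $\im z\leq0$ we have $\im L=\theta+A/2$, where $A=\arg(b-y)+\arg(y-a)$. The two terms of $A$ have opposite signs, so $|A|<\pi$.

Let $z$ tend to $\zeta\in\partial\Omega\cup\{\infty\}$ with $\im z\leq0$.
\begin{itemize}
\item If $\zeta=0$, then $\re L\to\infty$. If $\zeta$ is $\infty$ or an endpoint of $I$, then $\re L\to-\infty$.
\item If $\zeta$ is any other positive number, then $\theta\to0$ and $|A|\to\pi$, so $|\im L|\to\pi/2$.
\item Otherwise $\theta\to\phi$, and we claim that $\liminf\im L\geq\pi/2$. This is clear if $\phi=\pi$. If $\phi<\pi$, then $-1<r<0$, so $\arg y\to\pi$ and $A\to\pi$.
\end{itemize}
Thus $L$ is proper over $T$, and $f$ is admissible.

\smallskip\noindent\textbf{Case (1): $p>1$.}
Regard $L$ as a function of $\lambda=\log z$ on the strip $-\phi<\im\lambda<0$. There $s\im y<0$, so
\[
\im\frac{dL}{d\lambda}=\frac s2\im\Big(\frac y{y-a}+\frac y{y-b}\Big)
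=-\frac{s\im y}2\Big(\frac a{|y-a|^2}+\frac b{|y-b|^2}\Big)>0.
\]
The strip is convex, so every difference quotient is an average of $dL/d\lambda$ and is nonzero. (This is the Noshiro--Warschawski argument.) Hence $L$ is injective on $D$. So is $f=e^L$, because $L(D)\subset T$. Lemma \ref{key} gives $X^r\sim\UI$.

\smallskip\noindent\textbf{Case (2): $p<1$.}
Now $0<s<1$, and $\tG$ has a simple pole at $0$ with residue $m=1-p=\sqrt{ab}$. As $z\to0$ in $D$, we have $2\pi zf(z)\to-\I sm$. Hence, by \eqref{cont},
\begin{equation}\label{pole}
zG(z)\to m(1-s)>0\qquad(z\to0,\ z\in D).
\end{equation}
Thus $G\to\infty$ as $z\to0$ in $\Sigma$, and a sequence along which $G$ converges stays away from $0$. Outside any neighborhood of $0$, both $P$ and $f|_D$ are bounded, and $P$ tends to $0$ at infinity and on $\R\setminus I$. So Step 1 of Lemma \ref{key} shows that $G$ is proper over $\C^-$.

By these bounds and \eqref{sign}, the solutions of $G(z)=-\I R$ tend to $0$ as $R\to\infty$. For large $R$ none lies in $D$, since \eqref{pole} would give $\im z=\re(zG(z))/R>0$. At most one lies in $\C^+$, since $\tG$ is injective near its simple pole. Lemma \ref{degree} gives $X^r\sim\UI$.
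\end{proof}

Both positive statements of Theorem \ref{thmS} come from one lemma. The positivity of $\re G$ used in its first step appears in \cite[Lemma 3.2]{BH13}.

\begin{lem}\label{sym}
If $f$ is a conformal pdf on $(0,\ell)$, then the law with pdf $\frac12f(|x|)$ on $(-\ell,\ell)$ belongs to $\UI$.
\end{lem}
\begin{proof}
By weak closedness we may add an atom of small mass $m>0$ at $0$. After multiplying $f$ by $(1-m)/2$, we consider $\mu=m\delta_0+f(|x|)\,dx$. Let $V$, $D$ and $K=f^{-1}$ be as before, and put $V_+=V\cap\HH$. Then $G_\mu$ continues to a function $G$ on $\Sigma=\C^+\cup V_+\cup(-V_+)$. It satisfies $G(-\bar z)=-\overline{G(z)}$, and \eqref{cont} and \eqref{sign} hold with $D\cap\HH$ in place of $D$.

\smallskip\noindent\textbf{Step 1: Counting.}
Slicing the graph of the density horizontally gives
\[
\tG(z)=\frac mz+\int_0^\infty\log\frac{z+K(v)}{z-K(v)}\,dv,\qquad z\notin\R.
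\]
The integrand has positive real part for $z\in\HH$. Therefore
\begin{equation}\label{real}
\re G(z)\geq
\begin{cases}
m\re(1/z),& z\in Q\cup I,\\
m\re(1/z)+2\pi\im f(z),& z\in D\cap\HH.
\end{cases}
\end{equation}
All terms on the right are positive, because $f(D)=Q$. By symmetry, $G$ takes imaginary values only on $\I(0,\infty)$. There
\[
\I G(\I y)=\frac my+2\int_0^\infty\arctan\frac{K(v)}y\,dv
\]
is strictly decreasing. So each point of $\I(-\infty,0)$ has at most one preimage.

\smallskip\noindent\textbf{Step 2: The negative imaginary axis.}
The function $u(z)=\im\int_If(x)(z-x)^{-1}dx$ is positive and harmonic on $\C^-$, with boundary values $\pi f$ on $I$. Hence $\pi\re v-u(K(v))$ is harmonic on $Q$, is at most $\pi|v|$, and has nonpositive upper limit at every finite boundary point. By the Phragm\'en--Lindel\"of principle for a quadrant, it is nonpositive. That is, $\pi\re f\leq u$ on $D$. At a point $-\I y\in D$ we obtain
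\begin{equation}\label{axis}
\im(\tG-2\pi\I f)=m/y+2u-2\pi\re f>0.
\end{equation}

\smallskip\noindent\textbf{Step 3: Properness.}
Let $G(z_n)\to w\in\C^-$. By symmetry we may assume that $\re z_n\geq0$. The Poisson integral $P$ tends to $\infty$ at $0$, and to $0$ on $[\ell,\infty]$. So a sequence in $\C^+\cup I$ has a limit point there, as in Lemma \ref{key}.

Suppose that $z_n\in D\cap\HH$, and put $v_n=f(z_n)$. Then $\liminf\re v_n>0$ by \eqref{sign}, while $\im v_n$ and $\re(1/z_n)$ are bounded by \eqref{real}. Since $K$ omits $(-\infty,0]$, estimate \eqref{grad} applies to $\log K$ and gives
\[
|\log z_n-\log K(\re v_n)|\leq2\pi\,\frac{\im v_n}{\re v_n}.
\]
If $\re v_n\to\infty$ along a subsequence, then $z_n\to0$ and $\arg z_n\to0$ along it. This contradicts the bound on $\re(1/z_n)$. So $(v_n)$ has a limit point in $\HH$, and $(z_n)$ has a limit point in $V$. By \eqref{axis} this point is not on the imaginary axis, so it lies in $V_+\subset\Sigma$. Lemma \ref{degree} completes the proof.
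\end{proof}

\begin{proof}[Proof of Theorem \ref{thmS}]
In (1) we may assume, by approximation, that $|W|$ takes finitely many values, all positive. We have shown that the pdf of $|W|X^r$ in (1) and that of $X^r$ in (2) are conformal. Lemma \ref{sym} proves both parts.

For (3) we use the same obstruction as \cite{Has16}. The law $\mu$ of $BX^r$ is symmetric, and near $0$ it has a density which tends to $0$ at $0$. Hence $1/G_\mu(\I y)=\I t(y)$, where $t(y)\to\infty$ as $y\downarrow0$. If $\mu$ were FID, analytic continuation would give $\I y=\I t(y)+\varphi_\mu(\I t(y))$ for all $y>0$. This contradicts $\varphi_\mu(\I t)=o(t)$.
\end{proof}

\section{Complements on classical and free examples}\label{sec4}
Lemma \ref{key} also applies at once to some classical infinitely divisible laws.

\begin{prop}
The normal law, and the Student laws with pdf $C(1+x^2)^{-q}$ for $q>\frac12$, belong to $\UI$.
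\end{prop}
\begin{proof}
Take $L(z)=c-z^2/2$ on $\C$, or $L(z)=c-q\log(1+z^2)$ on $\C\setminus\{\I y\mid y\in\R,\ |y|\geq1\}$. At infinity and at each boundary point, either $|L|\to\infty$ or $|\im L|\to q\pi$. So both functions are proper over $T$. Both are injective below the real axis, because $z^2$ is. Apply Lemmas \ref{log} and \ref{key}.
\end{proof}

The normal case is the theorem of \cite{BBLS11}. The Student laws were shown to be FID in \cite{Has14} for $q\in(\frac12,2]\cup\bigcup_{n\geq1}[2n+\frac14,2n+2]$.

A classical infinitely divisible law on $[0,\infty)$ has all its convolution powers on $[0,\infty)$. In the free case this needs proof. For free Poisson powers it was stated in the published version of \cite{Has16} and withdrawn in the corrected version. The statement is true.

\begin{prop}
The laws in Theorem \ref{thmP} are free regular.
\end{prop}
\begin{proof}
We use two more facts from \cite{AHS13}. The class $\FR$ is weakly closed. Also, by Proposition 11 there and Stieltjes inversion, an FID law $\mu$ is free regular if $\varphi_\mu$ continues analytically across $(-\infty,0)$, is real there, and satisfies $\varphi_\mu(-0)\geq0$.

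Lemma \ref{known}(2) covers $p<1$. So we may assume that $p>1$ and $r\notin\{0,1\}$. Keep the notation of the proof of Theorem \ref{thmP}, and let $\alpha=\inf I>0$. Since $f'\in L^{3/2}(I)$ and $f$ vanishes at the endpoints, \eqref{parts} shows that $\tG$ is bounded and continuous up to $\R$ from either side. Hence Steps 1 and 2 of Lemma \ref{key} apply to $f$ itself, and $G$ is injective on $G^{-1}(\C^-)$. Extend $G$ to $\C^+\cup\Omega$ by \eqref{cont}. At points of $\Omega\cap\C^-$ near $(0,\alpha]$ we have $|\im L|<\pi$. At such points, $\im G<0$ forces $\re f>0$, and hence $z\in V$.

Define $g(\zeta)=G(\alpha-\zeta^2)$ for $\zeta\in\C^-$ near $J=(-\sqrt\alpha,\infty)$. By the previous paragraph, $g$ takes no value of $\C^-$ twice. It extends continuously to $J$. With $x=\alpha-\xi^2$, its value at $\xi\in J$ is $\tG(x)$ if $\xi\geq0$, and $\tG(x)-2\pi|f(x-\I0)|$ if $\xi<0$. These values are negative, and they tend to $-\infty$ and to $0$ at the left and right ends of $J$. By reflection, $g$ is analytic near $J$.

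We claim that $g'>0$ on $J$. If $g$ were not monotone, it would take some regular value $c$ at two points where $g'>0$. Then $c-\I\delta$ would have two preimages in $\C^-$ for small $\delta>0$. So $g$ increases. At a zero $\xi$ of $g'$, the leading term of $g(\zeta)-g(\xi)$ would be $\kappa(\zeta-\xi)^n$ with $\kappa>0$ and $n\geq3$. Then $g(\xi)-\I\delta$ would again have two preimages in $\C^-$. This proves the claim.

Thus $G_\mu^{-1}(w)=\alpha-g^{-1}(w)^2$ continues analytically across $(-\infty,0)$, is real there, and tends to $0$ as $w\to-\infty$. Hence $\varphi_\mu$ has the required continuation, and $\varphi_\mu(-0)=0$.
\end{proof}

\end{document}
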